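\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Maximal functions with tame boundary values]{Continuity of maximal plurisubharmonic functions with tame boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nilsson and Wikström solved the Dirichlet problem for maximal plurisubharmonic functions with tame unbounded boundary data, and left open whether the solution is continuous everywhere. We show that it can be discontinuous on every bounded $B$-regular domain in $\C^n$, $n\ge2$, however slowly the data grow. On strictly pseudoconvex domains we prove continuity whenever the data are infinite only on a countable union of Carleson sets. In the ball, this condition is necessary and sufficient for subsets of a complex line.
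\end{abstract}

\maketitle

\section{Introduction}

A non-negative function is tame if its growth is negligible compared with that of some plurisuperharmonic function. Nilsson and Wikström~\cite{NW} used this notion to solve the Dirichlet problem for maximal plurisubharmonic functions with boundary values that may be $+\infty$. Their solution is continuous outside a pluripolar set. We will show that this exceptional set does occur, and that its presence is governed by the entropy of the set where the boundary values are infinite.

The following example shows the mechanism.

\begin{example}
Let $\nu\neq0$ be a positive singular measure on the unit circle $\T$, with Poisson integral $h_\nu$. Write $z=(z_1,z')$ and view $h_\nu(z_1)$ as a function on the unit ball $\B\subset\C^n$, $n\ge2$. Since $h_\nu$ has radial limit zero almost everywhere, its upper bounded plurisubharmonic minorants are non-positive on the disc $\{z'=0\}$. If $\nu$ is a point mass, such a loss occurs on an open set. If $\nu$ is sufficiently spread out, then $h_\nu(z_1)$ is tame, and the loss is confined to a pluripolar set.

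The function $h_\nu(z_1)$ is of course continuous in $\B$. However, we will see that by lowering boundary values only where they are very large, one can transfer the loss to a sequence of parallel discs. This produces a discontinuity.
\end{example}

For finite continuous data on a strictly pseudoconvex domain, the solution of Bremermann~\cite{Br} is continuous by a theorem of Walsh~\cite{Wa}. Sibony~\cite{Si} and B\l{}ocki~\cite{Bl} extended this to $B$-regular domains. For unbounded data, the question of continuity everywhere is raised in the remark following~\cite[Theorem~4.2]{NW}. Nilsson~\cite{N1} proved continuity wherever a strong plurisuperharmonic majorant of the data is locally bounded. Further results on unbounded data can be found in \cite{DN,DNT,DLH,N2}. Recently, Wikström~\cite{W} constructed a tame pluriharmonic function that restricts to a Poisson kernel on a disc, and hence is not the pointwise supremum of its upper bounded minorants. The solution of the Dirichlet problem is continuous in his example, and he points out in \cite[Remark~3.5]{W} that the continuity question is not answered by it. Our counterexamples build on his idea of a loss along a single disc.

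After some preparations in Section~\ref{sec:tame}, we prove in Section~\ref{sec:carleson} that on a strictly pseudoconvex domain, the solution is continuous as soon as the singular set of the data is covered by countably many Carleson sets (Theorem~\ref{thm:continuity}). No regularity of the data or of their majorants is needed. In the ball, this applies to all singular sets of packing dimension less than one.

Section~\ref{sec:discontinuous} shows that no assumption on the domain or on the growth of the data can replace a condition on the singular set. On every bounded $B$-regular domain in dimension at least two, there are data of arbitrarily slow growth for which the Dirichlet problem has exactly one solution, and this solution is discontinuous (Theorem~\ref{thm:every-domain}).

The two directions meet in Section~\ref{sec:ball}. Our main result, Theorem~\ref{thm:main}, is stated in the setting of~\cite{NW}. It says that for a compact set $E\subset\T\times\{0\}\subset\bd\B$, all tame data with singular set in $E$ have continuous solutions if and only if $E$ is a countable union of Beurling--Carleson sets. For sets that do not lie in a complex line, we only prove that our condition is sufficient.

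\section{Tame boundary functions}\label{sec:tame}

Throughout, $\Omega\subset\C^n$, $n\ge2$, is a bounded $B$-regular domain, and plurisuperharmonic functions are not identically $+\infty$. For each $b\in C(\bd\Omega)$ there is a unique maximal function $u_b\in\psh(\Omega)\cap C(\bar\Omega)$ with boundary values $b$, see~\cite{Bl,Si}. Thus $-u_{-b}$ is a continuous plurisuperharmonic extension of $b$. We fix $\varrho\in C(\bar\Omega)$ such that $\varrho=0$ on $\bd\Omega$ and $\varrho-|z|^2\in\psh(\Omega)$, for instance $\varrho=|z|^2+u_{-|z|^2}$. Then $\varrho<0$ in $\Omega$, and $|z-a|^2-\varrho$ is plurisuperharmonic for every $a$. If $\beta$ is smooth on $\C^n$, then $\beta+A\varrho\in\psh(\Omega)$ for large $A$.

A function $f\ge0$ on $\Omega$ is \emph{tame} if there is a plurisuperharmonic $\psi\ge0$ such that for every $\eps>0$ there is a constant $N_\eps$ with
\begin{equation}\label{eq:tame}
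    f\le\eps\psi+N_\eps .
\end{equation}
This is equivalent to the definition in~\cite{NW}, see~\cite[Section~2]{N1}.

A \emph{boundary function} is a continuous map $\phi\colon\bd\Omega\to[0,+\infty]$, and its \emph{singular set} is $E_\phi=\{\zeta\in\bd\Omega : \phi(\zeta)=+\infty\}$. We call $\phi$ tame if it satisfies~\eqref{eq:tame} on $\bd\Omega$, with $\psi$ replaced by its lower limit $\psi_*$. In that case we put
\[
    v_\phi=\sup_N u_{\min(\phi,N)},\qquad u_\phi=(v_\phi)^* .
\]
An \emph{obstacle} is a continuous map $\phi\colon\bar\Omega\to[0,+\infty]$ that is plurisuperharmonic in $\Omega$. Its Perron--Bremermann envelope is
\[
    P\phi=\sup\{u\in\psh(\Omega) : u\le\phi\}.
\]
The data considered in~\cite[Theorem~4.2]{NW} are, up to a constant, the tame obstacles. They restrict to tame boundary functions. The next lemma is essentially contained in~\cite{NW}.

\begin{lemma}\label{lem:basic}
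Let $\phi$ be a tame boundary function.
\begin{enumerate}[(1)]
\item The function $u_\phi$ is tame, plurisubharmonic and maximal, and its lower limits on $\bd\Omega$ are at least $\phi$.
\item If $w\in\psh(\Omega)$, $w^+$ is tame and $w^*\le\phi$ on $\bd\Omega$, then $w\le u_\phi$.
\item If $\phi$ is the restriction of a tame obstacle, then $u_\phi=P\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the maximum principle, $u_{\min(\phi,N)}\le\eps\psi+N_\eps$ for all $N$. Since $\psi$ is locally integrable, this increasing sequence is locally uniformly bounded. Hence $u_\phi$ is plurisubharmonic and maximal, and equals $v_\phi$ outside a pluripolar set~\cite{BT}. The inequality $u_\phi-\eps\psi\le N_\eps$ holds almost everywhere, and therefore everywhere. This proves~(1).

In~(2), let $w^+\le\eps\psi+N_\eps$. The plurisubharmonic function $w-\eps\psi$ has upper limits at most $\min(\phi,N_\eps)$, so $w-\eps\psi\le u_\phi$. Letting $\eps\to0$ gives $w\le u_\phi$ almost everywhere, and hence everywhere. In~(3), we get $P\phi\le u_\phi$ from~(2), while $u_{\min(\phi,N)}\le\phi$ gives $u_\phi\le P\phi$.
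\end{proof}

For the data in our counterexamples, the Dirichlet problem is uniquely solvable without any growth restriction on the solution.

\begin{lemma}\label{lem:unique}
Let $\phi$ be a tame boundary function such that $E_\phi$ lies in a complex line $L$. Then $u_\phi$ is the only maximal plurisubharmonic function that tends to $\phi(\zeta)$ at every $\zeta\in\bd\Omega$.
\end{lemma}

\begin{proof}
We may assume that $L=\{z'=0\}$. Let $\zeta\in\bd\Omega\setminus E_\phi$. If $\zeta'\ne0$, the lines $\{z'=c\}$ through points near $\zeta$ stay a fixed distance from $E_\phi$. If $\zeta'=0$, the same is true of the hyperplanes $\{z_1=c\}$. By the maximum principle on these slices, all $u_{\min(\phi,N)}$ are bounded by one constant $M$ near $\zeta$. Given $\eps>0$, for small $r$ we therefore have
\[
    u_{\min(\phi,N)}\le\phi(\zeta)+\eps+Mr^{-2}(|z-\zeta|^2-\varrho)\quad\text{on }\Omega\cap B(\zeta,r),
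\]
since this holds on the boundary of that set. Together with Lemma~\ref{lem:basic}(1), this shows that $u_\phi$ has the right boundary values.

Let $w$ be another solution. By maximality $w\ge u_{\min(\phi,N)}$, so $w\ge u_\phi$. Since $\phi$ is finite outside $L$, the maximum principle on the lines $\{z'=c\}$, $c\ne0$, gives $w-\eps\psi\le N_\eps$ outside $L$, and hence everywhere. Thus $w$ is tame, and $w\le u_\phi$ by Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Carleson sets and continuity}\label{sec:carleson}

In this section, $\Omega$ is strictly pseudoconvex with $C^2$ boundary, and $\delta$ denotes the distance to $\bd\Omega$. We take for $\varrho$ a large multiple of a strictly plurisubharmonic defining function, so that $|\varrho|$ is comparable to $\delta$.

We call a compact set $K\subset\bd\Omega$ a \emph{Carleson set} if there is a continuous plurisubharmonic function $\ell\colon\Omega\to(-\infty,0]$ with
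\[
    \ell\le\log\dist(\cdot,K).
\]

\begin{example}\label{ex:carleson}
Let $\Omega=\B$.

(a) A closed set $K\subset\T$ is a \emph{Beurling--Carleson set} if
\[
    \kappa(K)=\frac1{2\pi}\int_\T\log\frac2{\dist(\zeta,K)}\,|d\zeta|<\infty .
\]
Then $K\times\{0\}$ is a Carleson set. Indeed, the Poisson integral of $\log\frac12\dist(\cdot,K)$ is negative, and it is at most $\log|z_1-a|$ for each $a\in K$.

(b) Suppose that for each $k\ge0$, the compact set $K\subset\bd\B$ is covered by the sets $\{\zeta : |1-\langle\zeta,a\rangle|\le2^{-k}\}$, $a\in A_k\subset\bd\B$, where $\sum_k2^{-k}\#A_k<\infty$. This is a condition of the type introduced by Chollet~\cite{Ch}. The series
\[
    p(z)=\sum_{k\ge0}\sum_{a\in A_k}\re\frac{2^{-k}}{2^{-k}+1-\langle z,a\rangle}
\]
has positive terms and converges locally uniformly. If $\dist(z,K)\le2^{-k}$, then $|1-\langle z,a\rangle|\le2^{1-k}$ for some $a\in A_k$, and the corresponding term is at least $1/9$. Hence $\ell=-9(\log2)\,p$ shows that $K$ is a Carleson set.
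\end{example}

For an open set $V\subset\Omega$, let $\mathcal G(V)$ be the class of upper semicontinuous functions $g\colon V\to[0,\infty)$ with the following property. If $V'\Subset V$ is open, $h\in C(\overline{V'})$ is plurisuperharmonic in $V'$, and $g\le h$ on $\bd V'$, then $g\le h$ in $V'$.

We need a Phragmén--Lindelöf estimate for this class. The iteration in its proof goes back to Domar~\cite{Do}.

\begin{lemma}\label{lem:domar}
Let $E\subset\bd\Omega$ be covered by countably many Carleson sets, and let $B\subset\C^n$ be an open ball. Assume that $g\in\mathcal G(\Omega\cap B)$ is bounded, tends to zero at each point of $(B\cap\bd\Omega)\setminus E$, and satisfies $g\le C_0\delta^{-m}$, where $m>0$. Then
\[
    g(z)\le C\,\delta(z)\dist(z,\bd B)^{-2m-2},\qquad z\in\Omega\cap B,
\]
where $C$ depends only on $\Omega$, $C_0$ and $m$.
\end{lemma}

\begin{proof}
Summing the functions $\ell$ of the Carleson sets with small positive coefficients, we obtain a continuous plurisubharmonic $\ell_0\le0$ that tends to $-\infty$ at every point of $E$. We first claim that if $z\in\Omega$ and $\bar B(z,r)\subset B$, then
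\begin{equation}\label{eq:step}
    g(z)\le\frac{|\varrho(z)|}{r^2}\,M,\qquad M=\sup_{\Omega\cap\bar B(z,r)}g .
\end{equation}
The function $h(x)=Mr^{-2}(|x-z|^2-\varrho(x))+\eps(1-\ell_0(x))$ is plurisuperharmonic, and $g-h$ has negative upper limit at every boundary point of $\Omega\cap B(z,r)$. At points of $E$, this uses that $g$ is bounded. Hence $g\le h$ on $\Omega\cap B(z,r)$, and \eqref{eq:step} follows as $\eps\to0$.

Now let $g(z)=T>0$ and put $z_0=z$. If $g(z_k)\ge2^kT$, then the growth assumption gives $|\varrho(z_k)|\le C_1(2^kT)^{-1/m}$. Put $r_k^2=3C_1(2^kT)^{-1/m}$. If $\bar B(z_k,r_k)\subset B$, then by~\eqref{eq:step} this ball contains a point $z_{k+1}$ with $g(z_{k+1})\ge2^{k+1}T$. Since $g$ is bounded, the process must stop, so
\[
    \dist(z,\bd B)\le\sum_{k\ge0}r_k=C_2T^{-1/(2m)} .
\]
Thus $g\le C_2^{2m}\dist(\cdot,\bd B)^{-2m}$ on $\Omega\cap B$. Inserting this in~\eqref{eq:step} with $r=\frac12\dist(z,\bd B)$ finishes the proof.
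\end{proof}

The difficulty in proving continuity is that every $\psi$ in~\eqref{eq:tame} may have poles in $\Omega$. We will remove them by a convolution whose radius varies plurisubharmonically, a device used by Kiselman~\cite{Ki}. This is only possible outside a thin boundary layer, and in that layer Lemma~\ref{lem:domar} takes over.

\begin{theorem}\label{thm:continuity}
Let $\Omega$ be a bounded strictly pseudoconvex domain with $C^2$ boundary, and let $\phi$ be a tame boundary function such that $E_\phi$ is covered by countably many Carleson sets. Then $u_\phi=v_\phi$ at every point of $\Omega$, and $u_\phi$ extends to a continuous map $\bar\Omega\to[0,+\infty]$ that equals $\phi$ on $\bd\Omega$.
\end{theorem}

\begin{proof}
Write $E=E_\phi$, $u=u_\phi$, $u_N=u_{\min(\phi,N)}$ and $\gamma=u-v_\phi\ge0$. The Poisson integral of $\phi$ is finite, since it is at most $\psi+N_1$. Being a non-negative harmonic function on a $C^2$ domain, it is $O(\delta^{-m})$ with $m=2n-1$, and it tends to $\phi(\zeta)$ at each $\zeta\in\bd\Omega\setminus E$. It also majorizes $u$. Hence $u$ has boundary values $\phi$, we have $\gamma\le C_0\delta^{-m}$, and $\gamma\to0$ on $\bd\Omega\setminus E$. Since $u$ is upper and $v_\phi$ is lower semicontinuous, it remains to show that $\gamma=0$.

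We first check that $\gamma\in\mathcal G(\Omega)$. The upper semicontinuous functions $u-u_N$ decrease to $\gamma$. If $\gamma\le h$ on $\bd V'$ and $\eps>0$, compactness gives $u-h-\eps\le u_N$ on $\bd V'$ for large $N$. As $u_N$ is maximal, the same holds in $V'$, and so $\gamma\le h+\eps$ there.

Let $F\subset E$ be the closed set of boundary points near which $\gamma$ is unbounded, and put $q=2m+2$. Lemma~\ref{lem:domar} applies to $\gamma$ on every ball $B(z,r)$ with $r<\dist(z,F)$. If $F$ is empty, we let $r\to\infty$ and get $\gamma=0$. Assume therefore that $F\neq\emptyset$. Then
\begin{equation}\label{eq:decay}
    \gamma\le C_1\,\delta\,\dist(\cdot,F)^{-q}.
\end{equation}

By Baire's theorem, there are $\zeta\in F$, $r>0$ and a Carleson set $K$ such that $F\cap B(\zeta,2r)\subset K$. Let $\ell$ be the function associated with $K$, and put $t=e^{q\ell}$ and $B=B(\zeta,r)$. On $\Omega\cap B$ we have $\dist(\cdot,F)\ge\dist(\cdot,K)\ge e^\ell$, so~\eqref{eq:decay} gives
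\begin{equation}\label{eq:layer}
    \gamma\le2C_1\quad\text{on }B\cap\{\delta\le2t\}.
\end{equation}

Choose $\psi$ such that $u\le\eps\psi+N_\eps$ for all $\eps$. Let $\eta$ be a smooth radial probability density supported in the unit ball, and define
\[
    \tilde\psi(z)=\int\psi(z+t(z)x)\,\eta(x)\,dx\qquad\text{on }\{\delta>t\}.
\]
This function is finite, continuous and non-negative. It is also plurisuperharmonic. Indeed, $\Psi(z,s)=-\int\psi(z+e^sx)\eta(x)\,dx$ is plurisubharmonic in $(z,s)$, independent of $\operatorname{Im}s$ and increasing in $\re s$, so $\Psi(z,q\ell(z))$ is plurisubharmonic. The sub-mean value inequality for $u$ gives $\gamma\le u\le\eps\tilde\psi+N_\eps$ on $\{\delta>t\}$.

On $\Omega\cap B$, put
\[
    g_\eps=\begin{cases}(\gamma-\eps\tilde\psi-2C_1)^+ & \text{where }\delta>t,\\ 0&\text{where }\delta<2t.\end{cases}
\]
The two definitions agree on the overlap by~\eqref{eq:layer}. Hence $g_\eps$ is upper semicontinuous, and $g_\eps\le\min(\gamma,N_\eps)$. To see that $g_\eps\in\mathcal G(\Omega\cap B)$, suppose that $g_\eps\le h$ on $\bd V'$. Then $h\ge0$ in $V'$. By~\eqref{eq:layer}, the inequality $\gamma\le h+\eps\tilde\psi+2C_1$ holds on the boundary of $V'\cap\{\delta>2t\}$, and therefore inside this set. So $g_\eps\le h$ in $V'$.

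Lemma~\ref{lem:domar} now bounds $g_\eps$ on $\Omega\cap B(\zeta,r/2)$ by a constant that does not depend on $\eps$. Since $\tilde\psi$ is finite, we may let $\eps\to0$, and conclude that $\gamma$ is bounded near $\zeta$. This contradicts $\zeta\in F$.
\end{proof}

\begin{corollary}
If $\phi$ is a tame boundary function on $\bd\B$ and $E_\phi$ has packing dimension less than one, then $u_\phi$ is continuous.
\end{corollary}

\begin{proof}
The set $E_\phi$ is a countable union of compact sets of upper box dimension less than one. Since $|1-\langle\zeta,a\rangle|\le|\zeta-a|$, Example~\ref{ex:carleson}(b) applies to each of them.
\end{proof}

\section{Discontinuous solutions}\label{sec:discontinuous}

We return to an arbitrary bounded $B$-regular domain. Our first lemma truncates the data along a sequence of lines, at an arbitrarily small cost elsewhere.

\begin{lemma}\label{lem:valleys}
Let $\phi_0$ be a boundary function, and let $L_1,L_2,\dots$ be complex lines that do not meet $E_{\phi_0}$. Let $\lambda_j=\eps_j\log(\dist(\cdot,L_j)/R_j)$, where $\eps_j>0$ and $R_j$ is so large that $\lambda_j<0$ on $\bar\Omega$. Put $\lambda=\sum\lambda_j$. Then there is a boundary function $\phi$ with $E_\phi=E_{\phi_0}$ such that
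\begin{enumerate}[(1)]
\item $\phi_0+\lambda\le\phi\le\phi_0$ wherever $\phi_0$ is finite,
\item $\phi\le\min(\phi_0,j)+2^{-j}$ on $L_j\cap\bd\Omega$.
\end{enumerate}
If $\phi_0$ is an obstacle, then $\phi$ can be chosen as an obstacle satisfying~(1) on $\bar\Omega$.
\end{lemma}

\begin{proof}
The function $g_j=\max\{-(\phi_0-j)^+,\lambda_j\}$ is finite and continuous on $\bd\Omega$. Put $\phi_j=\phi_0+g_j+2^{-j}$ for $j\ge1$, and $\phi=\inf_{j\ge0}\phi_j$. Since $\phi_j\ge\min(\phi_0,j)$, we have
\begin{equation}\label{eq:finite}
    \min(\phi,J)=\min(J,\phi_0,\dots,\phi_J),\qquad J=1,2,\dots
\end{equation}
Hence $\phi$ is continuous. The other properties follow from the definition of $g_j$.

If $\phi_0$ is an obstacle, we extend $g_j$ to $\bar\Omega$ as $-u_{-g_j}-A_j\varrho$. This function is continuous and plurisuperharmonic, and it majorizes $\lambda_j$ by the maximum principle. The inequality $\phi_j\ge\min(\phi_0,j)$ holds near $\bd\Omega$ for all $A_j\ge0$, thanks to the term $2^{-j}$. It therefore holds on $\bar\Omega$ if $A_j$ is large. Then~\eqref{eq:finite} is valid on $\bar\Omega$, and shows that $\phi$ is an obstacle.
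\end{proof}

\begin{proposition}\label{prop:transfer}
Let $L$ be a complex line, and let $\omega$ be the harmonic measure of $L\cap\Omega$ at a point $z_0$. Assume that $\phi_0$ is a tame boundary function with $E_{\phi_0}\subset L$ and
\begin{equation}\label{eq:loss}
    \int\phi_0\,d\omega<u_{\phi_0}(z_0).
\end{equation}
Then there is a tame boundary function $\phi\le\phi_0$ with $E_\phi=E_{\phi_0}$ such that $u_\phi$ is discontinuous at $z_0$. If $\phi_0$ is a tame obstacle, then $\phi$ can be chosen as a tame obstacle.
\end{proposition}

\begin{proof}
We may assume that $z_0=0$ and $L=\{z'=0\}$. For small $c\in\C^{n-1}$, let $\omega_c$ be the harmonic measure of $\Omega\cap\{z'=c\}$ at $(0,c)$. We claim that
\begin{equation}\label{eq:usc}
    \limsup_{c\to0}\int b\,d\omega_c\le\int b\,d\omega,\qquad b\in C(\bd\Omega).
\end{equation}
Let $D'\ni0$ be a smooth domain, relatively compact in the component of $L\cap\Omega$ that contains $0$, and let $\omega'$ be its harmonic measure at $0$. Put $\tilde b=-u_{-b}$. Since $\tilde b$ is superharmonic on slices, $\int b\,d\omega_c\le\int\tilde b(z_1,c)\,d\omega'(z_1)$ for small $c$. Letting first $c\to0$, and then $D'$ exhaust the component, we get~\eqref{eq:usc}.

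Choose $c_j\ne0$ tending to zero such that $\int\min(\phi_0,j)\,d\omega_{c_j}\le\int\phi_0\,d\omega+1/j$. Apply Lemma~\ref{lem:valleys} to the lines $L_j=\{z'=c_j\}$, with $\eps_j$ so small that $u_{\phi_0}(0)+\lambda(0)>\int\phi_0\,d\omega$. The function $u_{\phi_0}+\lambda$ is plurisubharmonic and has a tame positive part. By Lemma~\ref{lem:unique} and property~(1), its upper limits on $\bd\Omega$ are at most $\phi$. Lemma~\ref{lem:basic}(2) therefore gives
\[
    u_\phi(0)\ge u_{\phi_0}(0)+\lambda(0)>\int\phi_0\,d\omega .
\]
On the other hand, $u_\phi$ is subharmonic on $L_j\cap\Omega$, with finite continuous boundary values $\phi$. By property~(2),
\[
    u_\phi(0,c_j)\le\int\phi\,d\omega_{c_j}\le\int\phi_0\,d\omega+1/j+2^{-j}.
\]
Hence $u_\phi$ is discontinuous at $0$.
\end{proof}

To find data satisfying~\eqref{eq:loss}, we need to extend harmonic functions from a slice with control of their size. In the rest of this section, $L=\{z'=0\}$, $X=L\cap\bar\Omega$ and $\Gamma=L\cap\bd\Omega$, and we fix $R>\max(1,\sup_\Omega|z'|)$.

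\begin{lemma}\label{lem:extension}
Let $K\subset\Gamma$ be compact, let $U\subset\C^n$ be an open neighborhood of $K$, and let $M,\eps>0$. Then $K$ has an open neighborhood $U'$ with the following property. Suppose that $h\in C(X)$ is harmonic on $L\cap\Omega$, that $h\le M$ on $X$, and that $h\le\eps$ on $X\setminus U'$. Then there is $g\in\psh(\Omega)\cap C(\bar\Omega)$ such that
\[
    h\le g\le h+\eps\text{ on }X,\qquad g\le M+4\eps\text{ on }\bar\Omega,\qquad g\le4\eps\text{ on }\bar\Omega\setminus U .
\]
\end{lemma}

\begin{proof}
Take $\beta\in C_c^\infty(U)$ with $0\le\beta\le M+\eps$ and $\beta=M+\eps$ on $K$. For large $A$, the function $\Theta=(\beta+A\varrho)^++3\eps$ is plurisubharmonic. It is at most $M+4\eps$, and equals $3\eps$ outside $U$. Choose $U'$ so that $\Theta>M+3\eps$ on $U'\cap\bar\Omega$. Any $h$ as in the statement then satisfies $h+2\eps\le\Theta$ on $X$.

Extend $h$ continuously to $\C$, and choose a smooth function $\beta_1$ on $\C$ with $h+\eps/2\le\beta_1\le h+\eps$. Take $A_1>0$ so that $\beta_1(z_1)+A_1\varrho\in\psh(\Omega)$, and put
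\[
    \hat h(z)=\max\{h(z_1),\ \beta_1(z_1)+A_1\varrho(z)\}.
\]
Then $h\le\hat h\le h+\eps$ on $X$. Where $A_1\varrho>-\eps/2$, the second entry is the larger one. The remaining set is compact in $\Omega$, so if $\tau$ is small, its points with $|z'|<2\tau$ satisfy $(z_1,0)\in\Omega$. Hence $\hat h$ is plurisubharmonic on $\Omega\cap\{|z'|<2\tau\}$. Decreasing $\tau$, we also have $\tau<R$ and $\hat h<\Theta-\eps/2$ on $\bar\Omega\cap\{|z'|\le2\tau\}$.

Choose $\theta>0$ with $\theta\log(\tau/R)=-\eps/2$, and define
\[
    g=\begin{cases}\max\{\hat h,\ \Theta+\theta\log(|z'|/R)\}, & |z'|<2\tau,\\ \Theta+\theta\log(|z'|/R), & |z'|>\tau.\end{cases}
\]
The two definitions agree on the overlap. Thus $g$ is continuous and plurisubharmonic, $g\le\Theta$, and $g=\hat h$ on $X$.
\end{proof}

\begin{theorem}\label{thm:every-domain}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded $B$-regular domain, let $z_0\in\Omega$, and let $L$ be a complex line through $z_0$. Let $\chi\colon(0,\infty)\to(0,\infty)$ be increasing and unbounded. Then there is a tame boundary function
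\[
    \phi\le\chi\big(1/\dist(\cdot,L)\big)
\]
such that exactly one maximal plurisubharmonic function has boundary values $\phi$, and this function is discontinuous at $z_0$.
\end{theorem}

\begin{proof}
Let $L=\{z'=0\}$. Since the problem is homogeneous, we may multiply $\chi$ by a constant, and then replace it by a smaller function. We may therefore assume that $\chi$ is continuous and $3\le\chi(t)\le3+\sqrt{\log^+t}$ for $t\ge1/R$. Then $\Lambda=\chi(1/|z'|)$ is tame, with $\psi=\log(R/|z'|)$. By Lemma~\ref{lem:unique} and Proposition~\ref{prop:transfer}, it is enough to find a boundary function $\phi_0\le\Lambda$ satisfying~\eqref{eq:loss}.

For $b\in C(\Gamma)$, let $Hb$ be its harmonic extension to $L\cap\Omega$. It is continuous on $X$, because it lies between $u_{\tilde b}$ and $-u_{-\tilde b}$ for any continuous extension $\tilde b$ of $b$ to $\bd\Omega$. Let $\omega^*\ge\omega$ be a finite measure obtained by summing positive multiples of harmonic measures, one for each component of $L\cap\Omega$. It has no atoms.

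Partition $\Gamma$ into finitely many Borel sets of diameter less than $1/i$, and choose in each a subset carrying one third of its $\omega^*$-mass. Let $A_i$ be the union of these subsets. By regularity, there is a continuous $m_i\colon\Gamma\to[0,3]$ such that $\{m_i\ne3\cdot1_{A_i}\}$ and $\supp m_i\setminus A_i$ have measure less than $1/i$. Then $m_i\to1$ and $1_{\supp m_i}\to1/3$ in the weak$^*$ topology of $L^\infty(\omega^*)$.

Put $\eps_k=2^{-k}/40$ and $b_0=1$. Suppose that $b_k\in C(\Gamma)$ has been chosen with $0\le b_k\le3^k$, and let $K_k=\supp b_k$. Choose a neighborhood $U_k$ of $K_k$, within distance $2^{-k}$ of $K_k$, on which $\Lambda\ge3^{k+2}$. Let $U_k'$ be given by Lemma~\ref{lem:extension} for $M=2\cdot3^k$ and $\eps=\eps_k$.

As $i\to\infty$, the functions $H((m_i-1)b_k)$ tend to zero locally uniformly on $L\cap\Omega$. Their absolute values are at most $2Hb_k$, which is continuous on $X$ and vanishes on $\Gamma\setminus K_k$. So they tend to zero uniformly on $X\setminus U_k'$. For large $i$, the functions $b_{k+1}=m_ib_k$ and $h_k=H(b_{k+1}-b_k)$ therefore satisfy
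\[
    |h_k|\le\eps_k\text{ on }(X\setminus U_k')\cup\{z_0\},\qquad \omega^*(K_{k+1})\le\tfrac12\omega^*(K_k).
\]
Let $g_k$ be the extension of $h_k$ given by Lemma~\ref{lem:extension}. This completes the induction. The sets $K_k$ decrease to a compact set $K$ with $\omega(K)=0$.

Define
\[
    w=1+\sum_{k\ge0}(g_k-4\eps_k).
\]
Near any point of $\bar\Omega\setminus K$, all but finitely many terms are non-positive. Moreover $w(z_0)\ge1-5\sum\eps_k=3/4$. Hence $w$ is plurisubharmonic in $\Omega$ and upper semicontinuous on $\bar\Omega\setminus K$. On $\Gamma\setminus K$ we have $w\le\lim b_k=0$. If $k$ is the largest index with $z\in U_k$, then $w(z)\le1+\sum_{i\le k}2\cdot3^i=3^{k+1}$, and if there is no such index, then $w(z)\le1$. Thus $w\le\Lambda/3$ on $\bar\Omega\setminus K$.

On $\bd\Omega\setminus K$, the upper semicontinuous function $w^+$ lies below the lower semicontinuous function that equals $1/4$ on $\Gamma$ and $\Lambda/2$ elsewhere. Let $f$ be a continuous function between them. For $i\ge1$, choose a continuous $\beta_i\colon\bd\Omega\to[0,1]$ that equals $1$ near $K$, is supported in $\{\Lambda>2i\}$ and within distance $1/i$ of $K$, and has $\int\beta_i\,d\omega\le2^{-i-2}$. Then $\phi_0=f+\sum\beta_i$, extended by $+\infty$ on $K$, is a boundary function with $\phi_0\le\Lambda$. By Lemma~\ref{lem:basic}(2),
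\[
    \int\phi_0\,d\omega\le\tfrac12<w(z_0)\le u_{\phi_0}(z_0).\qedhere
\]
\end{proof}

\section{The Dirichlet problem in the unit ball}\label{sec:ball}

The data in Theorem~\ref{thm:every-domain} are boundary functions, and we do not claim that they extend to obstacles. In the ball we can produce obstacles, and place their singularities in any subset of the circle to which Theorem~\ref{thm:continuity} does not apply. We first need a supply of measures. The category argument below is of the kind used for Rajchman measures by Kechris and Louveau~\cite{KL}.

\begin{lemma}\label{lem:measure}
If a compact set $E\subset\T$ is not a countable union of Beurling--Carleson sets, then there is a measure $\nu>0$, supported on a compact subset of $E$ of length zero, that vanishes on every Beurling--Carleson set.
\end{lemma}

\begin{proof}
Let $F$ be the set of points of $E$ that have no neighborhood in $E$ covered by countably many Beurling--Carleson sets. By Lindelöf's theorem, $E\setminus F$ is covered by countably many such sets. Hence $F$ is a non-empty compact set, and $\kappa(\overline{F\cap I})=\infty$ for every open arc $I$ that meets $F$.

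By Fatou's lemma, the family $\mathcal K_m$ of non-empty closed sets $K$ with $\kappa(K)\le m$ is compact in the Hausdorff metric. Let $\mathcal P$ be the compact space of probability measures on $F$, and put
\[
    O_m=\{\nu\in\mathcal P : \nu(K)<1/m\text{ for all }K\in\mathcal K_m\}.
\]
This set is convex. It is also open, since $(\nu,K)\mapsto\nu(K)$ is upper semicontinuous.

To see that $O_m$ is dense, it suffices by convexity to show that it contains a measure supported in $\overline{F\cap I}$, for each open arc $I$ meeting $F$. Suppose that it does not, and let $A\subset F\cap I$ be finite and non-empty. Every probability measure on $A$ then gives mass at least $1/m$ to some $K\in\mathcal K_m$. By the minimax theorem for finite games, there is a convex combination with $\sum c_i1_{K_i}\ge1/m$ on $A$, where $K_i\in\mathcal K_m$. Considering the point of $A$ nearest to $\zeta$, we get
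\[
    \frac1m\log\frac2{\dist(\zeta,A)}\le\sum_ic_i\log\frac2{\dist(\zeta,K_i)},\qquad\zeta\in\T .
\]
Thus $\kappa(A)\le m^2$. Letting $A$ increase to a dense subset of $F\cap I$ gives $\kappa(\overline{F\cap I})\le m^2$, a contradiction.

The measures in $\mathcal P$ that give mass more than $1-1/m$ to some open set of length less than $1/m$ also form a dense open set. By Baire's theorem, $\bigcap O_m$ contains a singular measure. Its restriction to a suitable compact null set has the required properties.
\end{proof}

We will use the theorem of Korenblum~\cite{Ko} and Roberts~\cite{Ro}: \emph{if a positive singular measure $\nu$ on $\T$ vanishes on all Beurling--Carleson sets, and $S_\nu$ is the inner function with $|S_\nu|=e^{-h_\nu}$, then the polynomial multiples of $S_\nu$ are dense in the Bergman space $A^2(\mathbb D)$.}

\begin{lemma}\label{lem:KR}
If a positive singular measure $\nu$ vanishes on all Beurling--Carleson sets, then $h_\nu(z_1)$ is tame on $\B$.
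\end{lemma}

\begin{proof}
Applying the theorem to $k\nu$, we find a polynomial $p_k$ such that $f_k=p_kS_\nu^k$ satisfies $\|f_k-1\|_{A^2}\le1/2$, with respect to normalized area. Then $|f_k(0)|\ge1/2$ and $|f_k(z_1)|\le\frac32(1-|z_1|^2)^{-1}$. Since $|z'|^2<1-|z_1|^2$ on $\B$, the function
\[
    \psi_k(z)=\frac1k\log\frac3{2|z'|^2|f_k(z_1)|}
\]
is non-negative and plurisuperharmonic. It satisfies
\[
    \psi_k(z)\ge h_\nu(z_1)-\frac1k\log\max_{\T}|p_k|,\qquad \psi_k(0,z')\le\frac1k\log\frac3{|z'|^2}.
\]
Hence $\psi=\sum_i\psi_{2^i}$ is not identically $+\infty$, and for every $j$ there is a constant $C_j$ with $jh_\nu(z_1)\le\psi+C_j$.
\end{proof}

We now come to the main result.

\begin{theorem}\label{thm:main}
Let $\B\subset\C^n$, $n\ge2$, be the unit ball, and let $E\subset\T$ be compact. The following are equivalent.
\begin{enumerate}[(1)]
\item $E$ is a countable union of Beurling--Carleson sets.
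\item For every tame obstacle $\phi$ with $E_\phi\subset E\times\{0\}$, the envelope $P\phi$ is continuous on $\B$.
\item For every such $\phi$, the envelope $P\phi$ equals the supremum of its upper bounded plurisubharmonic minorants at every point of $\B$.
\end{enumerate}
If (1) fails, there is such an obstacle for which the Dirichlet problem has no continuous solution.
\end{theorem}

\begin{proof}
That (1) implies (2) and (3) follows from Example~\ref{ex:carleson}(a), Theorem~\ref{thm:continuity} and Lemma~\ref{lem:basic}(3).

Assume that (1) fails. Let $\nu$ be given by Lemma~\ref{lem:measure}, and put $K=\supp\nu$. Choose continuous functions $\beta_i\colon\T\to[0,1]$ that equal $1$ near $K$, with supports shrinking to $K$, such that $\int\beta_i\,|d\zeta|\le2^{-i}$. Then $g=\sum\beta_i$ is integrable, continuous as a map into $[0,+\infty]$, and infinite exactly on $K$. Its Poisson integral $h_g$ is tame. Indeed, if $\sum_j\int(g-N_j)^+|d\zeta|<\infty$, then the Poisson integral of $\sum_j(g-N_j)^+$ serves as $\psi$ in~\eqref{eq:tame}. By Lemma~\ref{lem:KR},
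\begin{equation}\label{eq:phi0}
    \phi_0(z)=h_\nu(z_1)+h_g(z_1)
\end{equation}
is a tame obstacle, and $E_{\phi_0}=K\times\{0\}$. It is pluriharmonic, so $P\phi_0=\phi_0$.

Let $\omega$ be normalized arc length on $\T\times\{0\}$. Since $\phi_0=g$ on this circle,
\[
    \int\phi_0\,d\omega=h_g(0)<h_g(0)+h_\nu(0)=P\phi_0(0).
\]
Every upper bounded plurisubharmonic minorant of $\phi_0$ is at most $\int\phi_0\,d\omega$ at the origin, so (3) fails. Proposition~\ref{prop:transfer} gives a tame obstacle $\phi$ with $E_\phi=K\times\{0\}$ such that $P\phi=u_\phi$ is discontinuous at the origin, so (2) fails. By Lemma~\ref{lem:unique}, there is no other solution.
\end{proof}

The proof also settles which of the functions from the introduction are tame.

\begin{corollary}
Let $\nu$ be a positive singular measure on $\T$. Then $h_\nu(z_1)$ is tame on $\B\subset\C^n$, $n\ge2$, if and only if $\nu$ vanishes on all Beurling--Carleson sets.
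\end{corollary}

\begin{proof}
Sufficiency is Lemma~\ref{lem:KR}. Suppose that $h_\nu(z_1)$ is tame and $\nu(K)>0$ for a Beurling--Carleson set $K$. The function~\eqref{eq:phi0}, formed with $\nu|_K$, is then a tame obstacle that violates~(3) for $E=K$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

We conclude with two examples. The first shows that packing dimension cannot be replaced by Hausdorff dimension in Section~\ref{sec:carleson}.

\begin{example}
Start with a closed arc of length one. At each step, replace every arc of length $l$ by $q$ equally spaced subarcs, two of which contain its endpoints, where $\log q\ge1/l$. Take the subarcs so short that the limit set $E$ has Hausdorff dimension zero. Each arc of the construction contributes at least $(l\log q)/2\pi\ge1/2\pi$ to the integral defining $\kappa$. Every open arc $I$ that meets $E$ contains infinitely many disjoint arcs of the construction, so $\kappa(\overline{E\cap I})=\infty$. By Baire's theorem, condition~(1) of Theorem~\ref{thm:main} fails.
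\end{example}

The second shows that without tameness, even continuity outside a pluripolar set is lost, and that one singular point is enough for this.

\begin{example}
Let $p=(1,0)\in\bd\B$ and $\sigma(z)=(1-|z|^2)/|1-z_1|^2$. The function
\[
    \phi_0(z)=\frac{1-|z_1|^2}{|1-z_1|^2}+\log\frac2{|1-z_1|}=\sigma(z)+\frac{|z'|^2}{|1-z_1|^2}+\log\frac2{|1-z_1|}
\]
is a pluriharmonic obstacle with $E_{\phi_0}=\{p\}$. On a line through $p$, the middle term on the right is constant, and the last is the Poisson integral of its boundary values. Hence the integral of $\phi_0$ against the harmonic measure at $z$ of the slice through $z$ and $p$ is $\phi_0(z)-\sigma(z)$.

Let $(z_j)$ be dense in $\B$. Tilting the line through $z_j$ and $p$ slightly, we obtain a line $L_j$ through $z_j$ that misses $p$, and whose harmonic measure $\omega_j$ at $z_j$ satisfies
\[
    \int\min(\phi_0,j)\,d\omega_j\le\phi_0(z_j)-\sigma(z_j)+1/j .
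\]
Lemma~\ref{lem:valleys} gives an obstacle $\phi$ with $E_\phi=\{p\}$ such that $P\phi\ge\phi_0+\lambda$ and
\[
    P\phi(z_j)\le\phi_0(z_j)-\sigma(z_j)+1/j+2^{-j}.
\]
Thus $P\phi$ is discontinuous at every point where $\lambda>-\sigma$. Since $\|\lambda\|_{L^1(\B)}$ can be made as small as we like, this set can have almost full measure in $\B$.
\end{example}

\end{document}
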